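# Alternating (In)Dependence-Friendly Logic Is Third-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellier, Benerecetti, Della Monica and Mogavero introduced *Alternating Dependence/Independence-Friendly Logic* (ADIF), a determined logic of imperfect information interpreted over sets of teams, called *hyperteams*. They showed that it is at least as expressive as Second-Order Logic and left its exact power open. We prove that ADIF has exactly the power of *Third-Order Logic*. More precisely, (i) its formulae define exactly the monotone third-order properties of hyperteams, with no restriction on the size of structures or hyperteams, (ii) alternations of disjunction and conjunction correspond, level by level, to alternations of third-order quantifiers, and (iii) on finite structures its sentences capture the exponential hierarchy. It follows that ADIF has no prenex normal form, even on finite structures. We also answer the other three open problems of the original paper, and extend its game-theoretic semantics to all sentences over finite structures by passing to an exponentially larger structure.

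## 1. Introduction

A player who moves under *imperfect information* must commit to a strategy for many situations at once. Logics that describe such players therefore quantify over functions, even when their syntax mentions only individuals. The first instance of this phenomenon is the theorem of Enderton (1970) and Walkoe (1970), which identifies partially ordered quantifier prefixes with existential *Second-Order Logic* (SOL). The same power is reached by *Independence-Friendly Logic* (Hintikka and Sandu, 1989) and by *Dependence Logic* (Väänänen, 2007).

Hodges (1997) made the semantics of these logics compositional by evaluating formulae on sets of assignments, now called *teams*. Kontinen and Väänänen (2009) then determined what open formulae can say: apart from the empty team, they define exactly the downward closed existential second-order properties of teams. Stronger connectives raise the expressive power further. Contradictory negation yields full SOL (Väänänen, 2007; Kontinen and Nurmi, 2011), and so does intuitionistic implication on sentences (Yang, 2013; see also Engström and Kontinen, 2026). All these logics stay within SOL, because a team is a relation.

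*Alternating Dependence/Independence-Friendly Logic* (ADIF) was proposed by Bellier, Benerecetti, Della Monica and Mogavero (2023a), henceforth BBDM, in order to restrict the information of both players at once. It is interpreted over *hyperteams*, that is, sets of teams, which have also been used in temporal and strategic reasoning (Bellier et al., 2023b, 2024). BBDM show that ADIF covers SOL, and hence the polynomial hierarchy. Their translation back into SOL applies only to prenex formulae and to hyperteams no larger than the domain, and their semantic game only to prenex sentences. They leave open the exact expressive power of the logic, the existence of a prenex normal form, and the role of large hyperteams. We know of no later work that settles these questions.

In this work we show that ADIF is exactly as expressive as *Third-Order Logic* (TOL). The main result, Theorem 3, characterises the definable properties of hyperteams as the monotone third-order ones. It also matches each level of the third-order quantifier hierarchy with a syntactic fragment of ADIF. The additional power comes from the binary connectives. Two quantifiers suffice to produce a hyperteam with one team for every function on the domain, and a disjunction then splits this hyperteam in an arbitrary way. We use one disjunct to force the split to encode a third-order relation, which the other disjunct can then consult. Since the previous hyperteam remains recoverable, the construction can be iterated.

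## 2. Alternating Dependence/Independence-Friendly Logic

Signatures are relational and contain equality. A structure $\mathfrak A$ has a non-empty domain $A$, and the axiom of choice is assumed. Sections 2.1 and 2.2 recall the logic of BBDM, whose results we cite with the numbering of the arXiv version. Proofs are collected in the appendices.

### 2.1. Syntax

**Definition 1 (ADIF Syntax).** The formulae of ADIF are given by the following grammar, where $W$ is a finite set of variables:
$$\varphi ::= \bot\mid\top\mid R(\vec x)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists^{\pm W}x.\,\varphi\mid\forall^{\pm W}x.\,\varphi .$$
ADF is the fragment in which only constraints $+W$ occur.

The variables visible to a quantifier form the set $[\![\pm W]\!]$, which is $W$ for $+W$ and the complement of $W$ for $-W$. The *support* $\sup(\varphi)$ consists of the variables with an unbound occurrence in an atom. The set $\mathrm{free}(\varphi)$ is computed in the same way, except that $\mathrm{free}(Q^{\pm W}x.\varphi)=(\mathrm{free}(\varphi)\setminus\{x\})\cup[\![\pm W]\!]$ when $x\in\mathrm{free}(\varphi)$. A *sentence* has no free variables. A formula is *prenex* if it is a quantifier prefix followed by a quantifier-free matrix.

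We classify formulae by the alternation of the connectives that lie above their prenex subformulae.

**Definition 2 (Connective Hierarchy).** The class $\mathsf D_0=\mathsf C_0$ consists of the prenex formulae. The class $\mathsf D_{k+1}$ is the closure of $\mathsf C_k$ under $\vee$ and all quantifiers. The class $\mathsf C_{k+1}$ is the closure of $\mathsf D_k$ under $\wedge$ and all quantifiers.

Both classes of level $k+1$ contain both classes of level $k$. The De Morgan laws hold for connectives and quantifiers (BBDM, Theorem 3), so every formula is equivalent to one in some level.

### 2.2. Semantics

Let $V$ be a finite set of variables. A *team* over $V$ is a subset of $A^V$, and a *hyperteam* over $V$ is a set $\mathfrak X$ of such teams. It is *proper* if $\mathfrak X\neq\emptyset$ and $\emptyset\notin\mathfrak X$. The *trivial* hyperteam is the only proper one over $V=\emptyset$. For a first-order formula $\theta$, we write $\|\theta\|$ for the team of assignments that satisfy it in Tarski's sense.

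A function $F\colon A^V\to A$ is *$\pm W$-uniform* if $F(s)$ depends only on the restriction of $s$ to $V\cap[\![\pm W]\!]$. The semantics uses three operations on hyperteams.

- The *dual* $\overline{\mathfrak X}$ is the set of images of the choice functions on $\mathfrak X$.
- The *extension* $\mathrm{ext}_{\pm W}(\mathfrak X,x)$ is the set of teams $\{s[x\mapsto F(s)]:s\in X\}$, for $X\in\mathfrak X$ and $\pm W$-uniform $F$.
- A *bipartition* of $\mathfrak X$ is a pair of disjoint, possibly empty, hyperteams with union $\mathfrak X$.

A *flag* $\alpha$ is one of $\exists\forall$ and $\forall\exists$, and $\bar\alpha$ is the other one. We omit $\mathfrak A$ when it is clear.

**Definition 3 (ADIF Semantics).** Let $\mathfrak X$ be a hyperteam over $V\supseteq\sup(\varphi)$. The relation $\mathfrak A,\mathfrak X\models^\alpha\varphi$ is defined as follows.

1. For an atom or constant $\psi$, we have $\mathfrak X\models^{\exists\forall}\psi$ iff some team of $\mathfrak X$ is included in $\|\psi\|$, and $\mathfrak X\models^{\forall\exists}\psi$ iff every team of $\mathfrak X$ meets $\|\psi\|$.
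2. $\mathfrak X\models^\alpha\neg\varphi$ iff $\mathfrak X\not\models^{\bar\alpha}\varphi$.
3. $\mathfrak X\models^{\exists\forall}\varphi_1\wedge\varphi_2$ iff every bipartition $(\mathfrak X_1,\mathfrak X_2)$ has $\mathfrak X_i\models^{\exists\forall}\varphi_i$ for some $i$.
4. $\mathfrak X\models^{\forall\exists}\varphi_1\vee\varphi_2$ iff some bipartition $(\mathfrak X_1,\mathfrak X_2)$ has $\mathfrak X_i\models^{\forall\exists}\varphi_i$ for both $i$.
5. $\mathfrak X\models^{\exists\forall}\exists^{\pm W}x.\varphi$ iff $\mathrm{ext}_{\pm W}(\mathfrak X,x)\models^{\exists\forall}\varphi$.
6. $\mathfrak X\models^{\forall\exists}\forall^{\pm W}x.\varphi$ iff $\mathrm{ext}_{\pm W}(\mathfrak X,x)\models^{\forall\exists}\varphi$.
7. In the four remaining cases, $\mathfrak X\models^\alpha\varphi$ iff $\overline{\mathfrak X}\models^{\bar\alpha}\varphi$.

On improper hyperteams the truth value does not depend on the formula (BBDM, Lemma 3). A sentence has the same value on all proper hyperteams (BBDM, Corollary 1), and $\mathfrak A\models\varphi$ means that this value is true.

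We write $Q^*y$ for the *unrestricted* quantifier $Q^{+V}y$, where $V$ is the set of variables present at that point of the evaluation and $y\notin V$.

**Example 1.** Evaluate $\exists^*y\,\forall^*z.\,(\varphi_1\vee\varphi_2)$ on the trivial hyperteam with flag $\exists\forall$. The first quantifier produces a singleton team for each value of $y$. Dualisation merges these into one team, which the second quantifier extends by every function of $y$. The disjunction is thus evaluated on the set of graphs of all functions $A\to A$. A bipartition of this hyperteam is an arbitrary set of functions, which is a third-order object.

### 2.3. Fundamentals

It is convenient to absorb the flag into the hyperteam. An *upset* over $V$ is a set $U$ of teams over $V$ that is closed under supersets. It is *proper* if $\emptyset\notin U$ and $A^V\in U$. Its *dual* is the upset $U^d=\{Y:A^V\setminus Y\notin U\}$. A hyperteam and a flag determine an upset:
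$$\langle\mathfrak X\rangle_{\exists\forall}=\{Y:\exists X\in\mathfrak X.\ X\subseteq Y\},\qquad \langle\mathfrak X\rangle_{\forall\exists}=\{Y:\forall X\in\mathfrak X.\ X\cap Y\ne\emptyset\}.$$
This upset is proper iff $\mathfrak X$ is, and every upset $U$ equals $\langle U\rangle_{\exists\forall}$. Upsets are monotone generalised quantifiers over assignments. For related constructions in team semantics, see Abramsky and Väänänen (2009) and Engström (2012).

For $Y\subseteq A^{V\cup\{x\}}$ and $F\colon A^V\to A$, put $Y[F/x]=\{s\in A^V:s[x\mapsto F(s)]\in Y\}$.

**Definition 4 (Upset Semantics).** For an upset $U$ over $V\supseteq\sup(\varphi)$, the relation $U\Vdash\varphi$ is defined as follows.

1. For an atom or constant $\psi$, $U\Vdash\psi$ iff $\|\psi\|\in U$.
2. $U\Vdash\neg\varphi$ iff $U^d\nVdash\varphi$.
3. $U\Vdash\varphi_1\wedge\varphi_2$ iff all upsets $U_1,U_2$ with $U\subseteq U_1\cup U_2$ have $U_i\Vdash\varphi_i$ for some $i$.
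4. $U\Vdash\varphi_1\vee\varphi_2$ iff some upsets $U_1,U_2$ with $U_1\cap U_2\subseteq U$ have $U_i\Vdash\varphi_i$ for both $i$.
5. $U\Vdash Q^{\pm W}x.\varphi$ iff $\{Y:QF.\ Y[F/x]\in U\}\Vdash\varphi$, where $F$ ranges over the $\pm W$-uniform functions.

The next two lemmata recast in this notation the refinement, dualisation and Herbrand-Skolem theorems of BBDM.

**Lemma 1 (Upset Adequacy).**

1. If $U\subseteq U'$ are upsets and $U\Vdash\varphi$, then $U'\Vdash\varphi$.
2. $\mathfrak X\models^\alpha\varphi$ iff $\langle\mathfrak X\rangle_\alpha\Vdash\varphi$.

For an unrestricted prefix $\wp$ on variables $\vec y$ and a team $Y$ over $V\cup\vec y$, let $\wp Y\subseteq A^V$ be the result of applying $\wp$ to $Y$ as an ordinary first-order prefix.

**Lemma 2 (Quantifier Prefixes).** Let $U$ be any upset.

1. For quantifier-free $\psi$, we have $U\Vdash Q_1^{\pm W_1}x_1\cdots Q_n^{\pm W_n}x_n.\,\psi$ iff
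$$Q_nF_n\cdots Q_1F_1.\ \ \|\psi\|[F_n/x_n]\cdots[F_1/x_1]\in U,$$
where $F_i$ ranges over the $\pm W_i$-uniform functions. Note that the prefix is reversed.
2. For an unrestricted prefix $\wp$ and any $\varphi$, we have $U\Vdash\wp.\varphi$ iff $\{Y:\wp Y\in U\}\Vdash\varphi$.

## 3. Expressive Power

We first translate ADIF into TOL. The converse translation treats second-order formulae directly and then adds third-order quantifiers one at a time.

### 3.1. Third-Order Logic

We allow relation variables of arity $0$ in SOL, and use function variables as abbreviations. TOL adds variables $\mathcal F$ of *type* $(r_1,\dots,r_m)$, together with atoms $\mathcal F(S_1,\dots,S_m)$. Such a variable ranges over all sets of tuples $(S_1,\dots,S_m)$ with $S_i\subseteq A^{r_i}$.

A $\Sigma^2_k$ formula consists of $k$ alternating, possibly empty, blocks of third-order quantifiers, the first one existential, followed by a matrix without third-order quantifiers. The class $\Pi^2_k$ is dual. We use two standard facts.

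- Every TOL formula is equivalent to one in some $\Sigma^2_k$. Indeed, a third-order quantifier moves outwards across a lower-order one when its variable is given an extra argument, individuals being passed as singletons.
- A block contracts to a single variable, by concatenating the types and adding arguments of arity $0$ as selectors.

Fix an enumeration $\vec x$ of $V$. An upset over $V$ is then a possible value of a variable $\mathcal U$ of type $(|V|)$. A *specification* over $V$ is a TOL formula $\Phi$ with no free variable other than $\mathcal U$. It is *positive* if $\mathcal U$ occurs only under an even number of negations, and *second-order* if it has no third-order quantifiers. The expression $\mathcal U(\{\vec x:\theta\})$ abbreviates $\exists T.(\forall\vec x.(T(\vec x)\leftrightarrow\theta)\wedge\mathcal U(T))$.

**Definition 5 (Hyperteam Properties).** A *hyperteam property* over $V$ is a class $\mathcal P$ of pairs $(\mathfrak A,U)$, with $U$ a proper upset over $V$. It is *monotone* if it is preserved when $U$ is enlarged to another proper upset.

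A specification $\Phi$ *defines* $\mathcal P$ if $\mathcal P$ consists of the pairs with $\mathfrak A\models\Phi(U)$. An ADIF formula $\varphi$ with $\sup(\varphi)\subseteq V$ *defines* $\mathcal P$ if, for all $\mathfrak A$, all flags $\alpha$ and all proper $\mathfrak X$ over $V$,
$$\mathfrak A,\mathfrak X\models^\alpha\varphi\quad\text{iff}\quad(\mathfrak A,\langle\mathfrak X\rangle_\alpha)\in\mathcal P.$$
We say that $\varphi$ and $\Phi$ *match* if they define the same property.

By Lemma 1, matching means that $U\Vdash\varphi$ iff $\Phi(U)$, for all structures and all proper upsets $U$. The upper bound is a transcription of Definition 4.

**Theorem 1 (ADIF-TOL Interpretation).** Let $k\ge0$. Every formula of $\mathsf D_k$ (resp., $\mathsf C_k$) with support included in $V$ matches a positive $\Sigma^2_k$ (resp., $\Pi^2_k$) specification over $V$.

### 3.2. Prenex Formulae

By Lemma 2, a prenex formula chooses some functions and then asks whether one team belongs to $U$. One such question is enough to simulate any positive second-order use of $U$, since the players can choose which question to ask. The proof combines this observation with the Skolem normal form argument of Enderton (1970) and Walkoe (1970), which Kontinen and Nurmi (2011) also use for alternating prefixes.

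**Lemma 3 (Prenex Definability).** Every positive second-order specification over $V$ matches a prenex ADF formula whose free variables lie in $V$.

### 3.3. Third-Order Quantifiers

We now store a third-order relation in an upset. As satisfaction is monotone, membership and non-membership must both be recorded positively, and something must prevent the two records from overlapping. This is the task of a prenex formula, the *guard*. Enforcing consistency through independent choices is a familiar idea from Peterson and Reif (1979) and Blass and Gurevich (1986).

**Construction 1 (Guard).** Let $\tau=(r_1,\dots,r_m)$ be a type, and put $r_0=0$. For $0\le i\le m$, take a tuple $\vec y_i$ of length $r_i$ and variables $z_i,z_i',u_i,u_i'$, all fresh and pairwise distinct. Let $\vec y$ list the variables in the $\vec y_i$, let $\vec z$ list the $z_i$ and $z_i'$, and put $V'=V\cup\vec y\cup\vec z$. Define
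$$\wp_\tau=\exists^*\vec y\ \forall^*\vec z,$$
$$\gamma_\tau=\exists^{+\emptyset}u_0\,\exists^{+\emptyset}u_0'\ \forall^{+\vec y_1}u_1\,\forall^{+\vec y_1}u_1'\cdots\forall^{+\vec y_m}u_m\,\forall^{+\vec y_m}u_m'.\ \bigvee_{i=0}^m\neg\,(u_i=u_i'\leftrightarrow z_i=z_i').$$
For a truth value $S_0\in\{0,1\}$, regarded as a relation of arity $0$, and a tuple $\vec S=(S_1,\dots,S_m)$ of type $\tau$, define the team
$$K(S_0,\vec S)=\Big\|\bigvee_{i=0}^m\neg\,(S_i(\vec y_i)\leftrightarrow z_i=z_i')\Big\|\subseteq A^{V'}.$$
For $Z\subseteq A^V$, let $\mathrm{cyl}(Z)$ be the team of all assignments in $A^{V'}$ that extend a member of $Z$.

After the prefix $\wp_\tau$, no team $K(b,\vec S)$ belongs to the upset, but the union of any two distinct ones does. Hence the two sides of a disjunction cannot both receive the same team $K(b,\vec S)$. The guard claims one of $K(0,\vec S)$ and $K(1,\vec S)$ for each $\vec S$, and leaves the other to the second disjunct.

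**Lemma 4 (Third-Order Storage).** Let $|A|\ge2$ and let $U$ be a proper upset over $V$. One can associate with each relation $\mathcal F$ of type $\tau$ a proper upset $U_{\mathcal F}$ over $V'$ so that the following hold.

1. $Z\in U$ iff $\mathrm{cyl}(Z)\in U_{\mathcal F}$.
2. $\vec S\in\mathcal F$ iff $K(0,\vec S)\in U_{\mathcal F}$, and $\vec S\notin\mathcal F$ iff $K(1,\vec S)\in U_{\mathcal F}$.
3. For every formula $\varphi$ with $\sup(\varphi)\subseteq V'$,
$$U\Vdash\wp_\tau.(\gamma_\tau\vee\varphi)\quad\text{iff}\quad U_{\mathcal F}\Vdash\varphi\text{ for some }\mathcal F.$$

By Items 1 and 2, a positive statement about $U$ that uses $\mathcal F$ freely becomes a positive statement about $U_{\mathcal F}$. Item 3 supplies the quantifier over $\mathcal F$. Induction gives the converse of Theorem 1.

**Theorem 2 (TOL-ADF Interpretation).** Let $k\geq 0$. Every positive $\Sigma^2_k$ specification over $V$ matches an ADF formula in $\mathsf D_k$, with free variables in $V$, of the form
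$$\wp_1.\big(\gamma_1\vee\wp_2.\big(\gamma_2\wedge\cdots\wp_k.(\gamma_k\odot\varphi_0)\cdots\big)\big).\tag{$*$}$$
Here the $\wp_i$ are unrestricted prefixes, the $\gamma_i$ and $\varphi_0$ are prenex, and the $k$ displayed connectives alternate. The dual statement holds for $\Pi^2_k$ and $\mathsf C_k$.

### 3.4. Definability

We can now state the main result, which is the counterpart for hyperteams of the theorem of Kontinen and Väänänen (2009).

**Theorem 3 (Definability).** Let $\mathcal P$ be a hyperteam property over a finite set of variables.

1. $\mathcal P$ is definable in ADIF iff it is definable in ADF iff it is monotone and definable in TOL.
2. For $k\ge1$, $\mathcal P$ is definable in $\mathsf D_k$ (resp., $\mathsf C_k$) iff it is monotone and definable in $\Sigma^2_k$ (resp., $\Pi^2_k$).
3. $\mathcal P$ is definable by a prenex formula iff it is definable by a positive second-order specification.

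Over $V=\emptyset$ there is just one proper upset. Monotonicity is then vacuous, and an atom $\mathcal U(S)$ is equivalent to $S$.

**Corollary 1 (Sentences).** The sentences of ADIF, of ADF and of TOL define the same classes of structures. For every $k\ge0$, so do the sentences of $\mathsf D_k$ and $\Sigma^2_k$, and those of $\mathsf C_k$ and $\Pi^2_k$.

Theorems 1 and 2 together also show that $(*)$ is a normal form for the whole logic, on hyperteams over any fixed $V$.

Monotonicity cannot be dropped. In particular, $\{X\}\models^{\exists\forall}\varphi$ is preserved when $X$ shrinks. Theorem 11 and Corollary 8 in the arXiv version of BBDM represent a relation by such a one-team hyperteam, so they can hold only for downward closed properties; $\forall x.R(x)$ is a counterexample to the former as stated. We do not use these two results. The inclusion of SOL sentences in ADF is unaffected, and is part of the case $k=0$ of Corollary 1.

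## 4. Consequences

### 4.1. Complexity and Prenex Form

Let $\mathrm{NEXP}=\mathrm{NTIME}(2^{n^{O(1)}})$, let $\Sigma_k^{\mathrm{EXP}}=\mathrm{NEXP}^{\Sigma^p_{k-1}}$, and let the *exponential hierarchy* EXPH be the union of these classes. For $k\ge1$, an isomorphism-closed class of finite structures is $\Sigma^2_k$-definable iff it lies in $\Sigma_k^{\mathrm{EXP}}$ (Hella and Turull-Torres, 2006). It is SOL-definable iff it lies in the polynomial hierarchy PH (Stockmeyer, 1976). Corollary 1 therefore gives the following.

**Corollary 2 (Descriptive Complexity).** On finite structures, ADIF sentences capture EXPH, and prenex sentences capture PH. For $k\ge1$, the sentences of $\mathsf D_k$ capture $\Sigma_k^{\mathrm{EXP}}$.

Thus model checking is already NEXP-complete for some fixed sentence $\wp.(\gamma\vee\varphi_0)$ with $\gamma$ and $\varphi_0$ prenex. The PSPACE bound that BBDM prove for prenex sentences does not extend to the whole logic unless $\mathrm{NEXP}=\mathrm{PSPACE}$.

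Open Problems 1 and 2 of BBDM ask whether a prenex normal form exists for ADIF and for *Meta-ADIF*, its extension by explicit quantifiers over uniform functions. Both have a negative answer, with no complexity-theoretic assumption.

**Theorem 4 (No Prenex Normal Form).**

1. For each $k\ge1$, some ADF sentence in $\mathsf D_k$ is equivalent to no formula in $\mathsf C_k$. Hence the connective hierarchy is strict.
2. Some ADF sentence $\wp.(\gamma\vee\varphi_0)$, with $\gamma$ and $\varphi_0$ prenex, is equivalent to no prenex formula of ADIF or Meta-ADIF.
3. Some ADF sentence is equivalent to no such prenex formula even on finite structures.

### 4.2. Hyperteam Cardinality

Open Problem 3 of BBDM asks whether their relational encoding of hyperteams into SOL can be extended to those with $|\mathfrak X|>|A|$. Open Problem 4 asks for a satisfiable formula that forces $|\mathfrak X|>|A|\ge\omega$. They also ask whether any formula distinguishes large hyperteams from small ones.

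**Theorem 5 (Large Hyperteams).**

1. Let $A$ be infinite. No map from hyperteams over $\{y,z\}$ to finite tuples of relations on $A$ retains enough information to determine whether $\mathfrak X\models^{\exists\forall}R(y,z)$ for every interpretation of $R$.
2. If a proper hyperteam $\alpha$-satisfies $\varphi$ in an infinite structure, then so does a proper hyperteam of cardinality at most $|A|$.
3. There is a prenex ADF formula $\varphi(y,z)$ such that, for every non-empty set $\mathfrak X$ of graphs of functions $A\to A$, we have $\mathfrak X\models^{\exists\forall}\varphi$ iff $|\mathfrak X|>|A|$.

So Open Problem 3 has a negative answer for encodings that, like the original one, depend only on the domain and the hyperteam. Theorem 1 is the appropriate replacement. Open Problem 4 has a negative answer as worded, although the logic does detect large hyperteams.

### 4.3. Game-Theoretic Semantics

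For a prenex sentence and a finite structure, BBDM construct an *independence game* that Eloise wins if the sentence is true and Abelard wins otherwise (their Theorem 12). We lift this result to all sentences.

Let $\mathfrak A^{[r]}$ be the structure whose domain is the disjoint union of $A$ and the power sets of $A^0,\dots,A^r$. It carries the relations of $\mathfrak A$, a unary predicate for each summand, and the membership relations.

**Theorem 6 (Game-Theoretic Semantics).**

1. For every ADIF sentence $\varphi$ there are $r$ and a prenex ADF sentence $\varphi^\sharp$ such that $\mathfrak A\models\varphi$ iff $\mathfrak A^{[r]}\models\varphi^\sharp$, for all $\mathfrak A$. For finite $\mathfrak A$, the independence game of $\varphi^\sharp$ on $\mathfrak A^{[r]}$ is therefore won by Eloise if $\mathfrak A\models\varphi$, and by Abelard otherwise.
2. For some $\varphi$, no polynomial-time transformation of finite structures can replace $\mathfrak A\mapsto\mathfrak A^{[r]}$ in Item 1, whichever prenex sentence is used.

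## 5. Discussion

Passing from teams to hyperteams raises the order of the logic by exactly one. The quantifiers of ADIF choose functions and account for its second-order part, while its connectives choose sets of teams and account for the rest. Monotonicity is the only obstacle to defining a third-order property of hyperteams.

On finite structures, strictness of the connective hierarchy is equivalent to strictness of the exponential hierarchy. Likewise, the sentence in Item 3 of Theorem 4 can be chosen in $\mathsf D_1$ precisely if $\mathrm{NEXP}\not\subseteq\mathrm{PH}$. These refinements are therefore questions of complexity theory. We have not addressed independence games on infinite structures, but Theorem 6 reduces that problem for arbitrary sentences to the prenex case.

## Appendix A. Proofs of Section 2

**Proof of Lemma 1.** Item 1 follows by induction on $\varphi$. The atomic case is immediate. For negation, $U\subseteq U'$ implies $(U')^d\subseteq U^d$. For conjunction, every cover of $U'$ is a cover of $U$. For disjunction, the witnesses for $U$ also serve for $U'$. For quantifiers, the new upset grows with $U$.

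For Item 2, we first observe that
$$\langle\mathfrak X\rangle_{\bar\alpha}=\langle\mathfrak X\rangle_\alpha^d\qquad\text{and}\qquad\langle\overline{\mathfrak X}\rangle_{\bar\alpha}=\langle\mathfrak X\rangle_\alpha.$$
The first identity follows from the definitions. For the second, a team includes the image of a choice function on $\mathfrak X$ iff it meets every member of $\mathfrak X$. This is the case $\alpha=\forall\exists$, and taking duals gives the other case.

We proceed by induction on $\varphi$. Atoms and constants are immediate, and the first identity handles negation. By the second identity, Clause 7 of Definition 3 does not change the upset, so only Clauses 3–6 remain.

*Conjunction, flag $\exists\forall$.* A bipartition of $\mathfrak X$ gives a cover $\langle\mathfrak X\rangle_{\exists\forall}=\langle\mathfrak X_1\rangle_{\exists\forall}\cup\langle\mathfrak X_2\rangle_{\exists\forall}$. So the condition on covers implies the one on bipartitions. Conversely, given upsets with $\langle\mathfrak X\rangle_{\exists\forall}\subseteq U_1\cup U_2$, put $\mathfrak X_1=\mathfrak X\cap U_1$ and $\mathfrak X_2=\mathfrak X\setminus U_1$. Then $\langle\mathfrak X_i\rangle_{\exists\forall}\subseteq U_i$, and Item 1 applies.

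*Disjunction, flag $\forall\exists$.* A bipartition gives $\langle\mathfrak X_1\rangle_{\forall\exists}\cap\langle\mathfrak X_2\rangle_{\forall\exists}=\langle\mathfrak X\rangle_{\forall\exists}$, which proves one direction. Conversely, let $U_1\cap U_2\subseteq\langle\mathfrak X\rangle_{\forall\exists}$. The complement of a team $X\in\mathfrak X$ does not meet $X$, so it lies outside some $U_i$. Place $X$ in $\mathfrak X_i$ for the least such $i$. Every member of $U_i$ then meets every team of $\mathfrak X_i$. Thus $U_i\subseteq\langle\mathfrak X_i\rangle_{\forall\exists}$, and Item 1 applies.

*Quantifiers.* The extension of $X$ by $F$ is included in $Y$ iff $X\subseteq Y[F/x]$, and it meets $Y$ iff $X$ meets $Y[F/x]$. Hence
$$\langle\mathrm{ext}_{\pm W}(\mathfrak X,x)\rangle_{\exists\forall}=\{Y:\exists F.\ Y[F/x]\in\langle\mathfrak X\rangle_{\exists\forall}\},$$
$$\langle\mathrm{ext}_{\pm W}(\mathfrak X,x)\rangle_{\forall\exists}=\{Y:\forall F.\ Y[F/x]\in\langle\mathfrak X\rangle_{\forall\exists}\},$$
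as required. ∎

**Proof of Lemma 2.** We first show by induction that $U\Vdash\psi$ iff $\|\psi\|\in U$, for quantifier-free $\psi$. Atoms, constants and negation follow from the definitions. For the binary connectives, put $Y_i=\|\psi_i\|$.

If $Y_i\in U_i$ for both $i$ and $U_1\cap U_2\subseteq U$, then $Y_1\cup Y_2\in U$. Conversely, if $Y_1\cup Y_2\in U$, the upsets $U_i=\{Y:Y_i\subseteq Y\}$ witness the disjunction.

If $Y_1\cap Y_2\in U\subseteq U_1\cup U_2$, then $Y_i\in U_i$ for some $i$. Conversely, if $Y_1\cap Y_2\notin U$, the upsets $U_i=\{Y:Y\not\subseteq Y_i\}$ cover $U$ and refute the conjunction.

Item 1 now follows by applying Clause 5 of Definition 4 $n$ times, and then unfolding the membership of $\|\psi\|$ in the resulting upset.

For Item 2, consider one unrestricted quantifier. Every $F$ satisfies $\forall y\,Y\subseteq Y[F/y]\subseteq\exists y\,Y$, and each of the two bounds is attained by some $F$. As $U$ is an upset, $QF.\,Y[F/y]\in U$ is equivalent to $Qy\,Y\in U$. Iterating along $\wp$ gives the claim. ∎

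## Appendix B. Proofs of Section 3

We use the following convention for one-element structures. Such a structure has only one proper upset over $V$. The truth of a specification $\Phi$ on it depends only on which relation symbols of $\Phi$ have a non-empty interpretation, so it is expressed by a first-order sentence $\beta_\Phi$. With $\delta=\exists y\exists y'.\,y\ne y'$, the *$\Phi$-patch* of a formula $\theta$ is
$$(\delta\wedge\theta)\vee(\neg\delta\wedge\beta_\Phi).$$

**Proof of Theorem 1** (uses Lemmata 1 and 2). By induction on the generation of the classes, and for all $V$ simultaneously, we build a specification that agrees with $\varphi$ on all upsets, proper or not.

For quantifier-free $\psi$, take $\mathcal U(\{\vec x:\psi\})$.

For $Q^{\pm W}x.\varphi'$, let $\Phi'(\mathcal U')$ be the specification of $\varphi'$ over $V\cup\{x\}$. Replace each atom $\mathcal U'(T)$ by
$$Qf.\ \mathcal U(\{\vec x:T(\vec t\,)\}).$$
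Here $\vec t$ is the enumeration of $V\cup\{x\}$ with $x$ replaced by $f(\vec w)$, and $\vec w$ lists $V\cap[\![\pm W]\!]$. This substitution preserves positivity and the third-order prefix.

For the connectives, let $\Phi_i$ be the specification of $\varphi_i$, and let the second-order formula $\mathrm{up}$ say that $\mathcal U_1$ and $\mathcal U_2$ are upsets. For $\varphi_1\vee\varphi_2$ and $\varphi_1\wedge\varphi_2$ take, respectively,
$$\exists\,\mathcal U_1\mathcal U_2.\ \big(\mathrm{up}\wedge\mathcal U_1\cap\mathcal U_2\subseteq\mathcal U\wedge\Phi_1(\mathcal U_1)\wedge\Phi_2(\mathcal U_2)\big),$$
$$\forall\,\mathcal U_1\mathcal U_2.\ \big((\mathrm{up}\wedge\mathcal U\subseteq\mathcal U_1\cup\mathcal U_2)\to\Phi_1(\mathcal U_1)\vee\Phi_2(\mathcal U_2)\big).$$
Both are positive in $\mathcal U$. If $k\ge1$ and both $\Phi_i$ are in $\Sigma^2_k$, merging their prefixes block by block puts the first formula in $\Sigma^2_k$. The second formula is treated dually. Finally, $\Pi^2_{k-1}\subseteq\Sigma^2_k$ and $\Sigma^2_{k-1}\subseteq\Pi^2_k$, which covers the generators of each class. ∎

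**Proof of Lemma 3.** A *query* is a statement of the form
$$Q_1f_1\cdots Q_nf_n.\ \ \|\theta\|\in U,$$
where the $f_i$ are function variables of arity at least $0$, and $\theta$ is a first-order formula that may contain function variables and has its free individual variables in $V$. Throughout, $U$ is proper. We turn the given specification $\Phi$ into a query and then normalise it.

*Step 1: a single query.* Assume first that $|A|\ge2$. Put $\Phi$ in negation normal form, with bound variables distinct from each other and from those in $V$. Regard its individual variables as function variables of arity $0$. Replace each relation variable $S$ by two function variables $f_S,f'_S$ of the same arity, quantified as $S$ was, and read $S(\vec t\,)$ as $f_S(\vec t\,)=f'_S(\vec t\,)$. Every relation is represented in this way.

We assign to each subformula a query that is equivalent to it for all values of its free variables.

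- For a literal $\lambda$ without $\mathcal U$, take $\|\lambda\|\in U$. This team is $A^V$ if $\lambda$ is true and $\emptyset$ otherwise, so properness gives the equivalence.
- For $\mathcal U(S)$, take $\|f_S(\vec x)=f_S'(\vec x)\|\in U$. By positivity, the negation of this atom does not occur.
- For a quantified subformula, prepend the quantifier to the query of its body.
- For $\Phi_1\vee\Phi_2$, let the two queries have prefixes $P_1,P_2$ and formulae $\theta_1,\theta_2$. With fresh $c,c'$ of arity $0$, take
$$\exists c\,\exists c'\,P_1P_2.\ \ \|(c=c'\wedge\theta_1)\vee(c\ne c'\wedge\theta_2)\|\in U.$$
Once $c$ and $c'$ are fixed, this is one of the two given queries, as the other prefix is vacuous.
- For $\Phi_1\wedge\Phi_2$, do the same with $\forall c\,\forall c'$.

In the query obtained for $\Phi$, replace $\theta$ by its $\Phi$-patch. The query is now equivalent to $\Phi(U)$ on all structures.

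*Step 2: a universal formula.* Put $\theta$ in prenex form and Skolemise it to $\forall\vec y.\psi$, with $\psi$ quantifier-free. The Skolem functions $\vec h$ take the variables of $V$ as additional arguments. For fixed values of the $f_i$, we have $\|\forall\vec y.\psi\|\subseteq\|\theta\|$ for every $\vec h$, with equality for some $\vec h$. Since $U$ is an upset, we may append $\exists\vec h$ to the prefix and replace $\theta$ by $\forall\vec y.\psi$.

*Step 3: variables as arguments.* Treat each occurrence $f(\vec t\,)$ of a function variable once, as follows. Take a tuple $\vec w$ of fresh distinct variables, and let $\psi'$ be $\psi$ with this occurrence replaced by $f(\vec w)$. Replace $\forall\vec y.\psi$ by the equivalent formula $\forall\vec y\,\vec w.(\vec w=\vec t\to\psi')$. No occurrence is duplicated, so the process ends. Different occurrences now have disjoint tuples of distinct, universally quantified variables as arguments.

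*Step 4: one tuple per function.* Suppose that $f$ has occurrences $f(\vec w_1),\dots,f(\vec w_p)$. For each $j\ge2$, replace the $j$-th occurrence by $g_j(\vec w_j)$, with $g_j$ fresh. Append $\exists g_j$ to the prefix, and conjoin to $\psi$ the formula
$$\vec w_1=\vec w_j\to f(\vec w_1)=g_j(\vec w_j).$$
If $g_j=f$ for all $j$, the team defined is unchanged. Otherwise it is empty, and so is not in $U$. Hence the query keeps its truth value. Do this for each $f$, and drop vacuous quantifiers.

We have reached a query $Q_1f_1\cdots Q_nf_n.\ \|\forall\vec y.\psi\|\in U$ in which each $f_i$ occurs only in one term $f_i(\vec w_i)$, possibly repeated. The tuple $\vec w_i$ consists of distinct variables from $\vec y$. Let $\hat\psi$ result from $\psi$ by replacing each such term with a fresh variable $u_i$, and put
$$\varphi=\forall^*\vec y\ \ Q_n^{+\vec w_n}u_n\cdots Q_1^{+\vec w_1}u_1.\ \hat\psi .$$
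By Item 2 of Lemma 2, the initial block replaces $U$ by $\{Y:\forall\vec y\,Y\in U\}$. The $+\vec w_i$-uniform functions are exactly the functions of $\vec w_i$. So, by Item 1 of the same lemma, $U\Vdash\varphi$ is precisely the query. Every variable in a constraint belongs to $V$ or is quantified earlier, whence $\mathrm{free}(\varphi)\subseteq V$. ∎

**Proof of Lemma 4.** Put $U'=\{Y\subseteq A^{V'}:\wp_\tau Y\in U\}$, where $\wp_\tau Y=\exists\vec y\,\forall\vec z\,Y$.

Fix values for $V$ and values $\vec a=(\vec a_0,\dots,\vec a_m)$ for $\vec y$. The values of $\vec z$ missing from $K(S_0,\vec S)$ are exactly those such that, for every $i$,
$$z_i=z_i'\quad\text{iff}\quad S_i(\vec a_i).$$
Such values exist, since $|A|\ge2$. Consequently
$$\wp_\tau\big(\mathrm{cyl}(Z)\cup K(b,\vec S)\big)=Z.\tag{1}$$
Moreover, $K(S_0,\vec S)\cup K(T_0,\vec T)$ misses no value of $\vec z$ at $\vec a$ iff $S_i(\vec a_i)$ and $T_i(\vec a_i)$ differ for some $i$. Such an $\vec a$ exists iff $(S_0,\vec S)\ne(T_0,\vec T)$. So $\wp_\tau$ maps this union to $A^V$ if the two indices differ, and to $\emptyset$ otherwise. As $U$ is proper,
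$$K(b,\vec S)\cup K(c,\vec T)\in U'\quad\text{iff}\quad(b,\vec S)\ne(c,\vec T).\tag{2}$$

Given $\mathcal F$, define
$$\mathcal K_{\mathcal F}=\{K(1,\vec S):\vec S\in\mathcal F\}\cup\{K(0,\vec S):\vec S\notin\mathcal F\},$$
$$U_{\mathcal F}=\{Y\subseteq A^{V'}:Y\cup K\in U'\text{ for all }K\in\mathcal K_{\mathcal F}\}.$$
This is an upset, because $U'$ is. The set $\mathcal K_{\mathcal F}$ is non-empty, so (1) gives Item 1. Taking $Z=\emptyset$ and $Z=A^V$ there shows that $U_{\mathcal F}$ is proper. By (2), $K(b,\vec S)\in U_{\mathcal F}$ iff $b$ differs from the truth value of $\vec S\in\mathcal F$. This is Item 2.

For Item 3, we first compute the meaning of the guard. A pair of functions of $\vec y_i$, chosen for $u_i$ and $u_i'$, determines the relation $S_i$ on which they agree, and every relation of arity $r_i$ arises in this way. Item 1 of Lemma 2 reverses the prefix of $\gamma_\tau$. It thus shows, for every upset $U_1$ over $V'$, that
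$$U_1\Vdash\gamma_\tau\quad\text{iff}\quad\text{for every }\vec S\text{ there is }b\text{ with }K(b,\vec S)\in U_1.\tag{3}$$
By Item 2 of Lemma 2, $U\Vdash\wp_\tau.(\gamma_\tau\vee\varphi)$ iff $U'\Vdash\gamma_\tau\vee\varphi$.

Suppose that $U_{\mathcal F}\Vdash\varphi$. Let $U_1$ be the upward closure of $\mathcal K_{\mathcal F}$, so that $U_1\Vdash\gamma_\tau$ by (3). If $Y\in U_1\cap U_{\mathcal F}$, then $Y\supseteq K$ for some $K\in\mathcal K_{\mathcal F}$, and hence $Y=Y\cup K\in U'$. Therefore $U_1$ and $U_{\mathcal F}$ witness $U'\Vdash\gamma_\tau\vee\varphi$.

Conversely, suppose that $U_1\Vdash\gamma_\tau$, $U_2\Vdash\varphi$ and $U_1\cap U_2\subseteq U'$. Put $\mathcal F=\{\vec S:K(1,\vec S)\in U_1\}$. By (3), $\mathcal K_{\mathcal F}\subseteq U_1$. For $Y\in U_2$ and $K\in\mathcal K_{\mathcal F}$, upward closure gives $Y\cup K\in U_1\cap U_2\subseteq U'$. Thus $U_2\subseteq U_{\mathcal F}$, and $U_{\mathcal F}\Vdash\varphi$ by Lemma 1. ∎

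**Proof of Theorem 2** (uses Lemmata 1–4). After contracting blocks and adding dummy quantifiers, we may assume that $\Phi$ has exactly $k$ alternating third-order quantifiers. Put its matrix in negation normal form. We argue by induction on $k$, for both classes and all $V$ simultaneously. The case $k=0$ is Lemma 3.

*Existential case.* Let $\Phi=\exists\mathcal F.\,\Psi(\mathcal U,\mathcal F)$, with $\mathcal F$ of type $\tau$, and apply Construction 1. Let $\mathcal U'$ be a variable for upsets over $V'$. In the matrix of $\Psi$, replace

- each atom $\mathcal U(T)$ by $\mathcal U'(\mathrm{cyl}(T))$,
- each unnegated atom $\mathcal F(\vec S)$ by $\mathcal U'(K(0,\vec S))$, and
- each literal $\neg\mathcal F(\vec S)$ by $\mathcal U'(K(1,\vec S))$.

The teams on the right are first-order definable from $T$ and $\vec S$, so these are instances of the abbreviation in Section 3.1. Then replace the matrix by its $\Phi$-patch. The result $\Psi'$ is a positive $\Pi^2_{k-1}$ specification over $V'$. By induction it matches a formula $\varphi'\in\mathsf C_{k-1}$ of the required form. Put
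$$\varphi=\wp_\tau.(\gamma_\tau\vee\varphi').$$
This formula is in $\mathsf D_k$, has the form $(*)$, and has its free variables in $V$. Let $U$ be a proper upset over $V$.

If $|A|\ge2$, Items 1 and 2 of Lemma 4 give $\Psi'(U_{\mathcal F})\Leftrightarrow\Psi(U,\mathcal F)$ for every $\mathcal F$. Each $U_{\mathcal F}$ is proper, so Item 3 yields
$$U\Vdash\varphi\ \Leftrightarrow\ \exists\mathcal F.\ U_{\mathcal F}\Vdash\varphi'\ \Leftrightarrow\ \exists\mathcal F.\ \Psi'(U_{\mathcal F})\ \Leftrightarrow\ \exists\mathcal F.\ \Psi(U,\mathcal F).$$

If $|A|=1$, the matrix of $\gamma_\tau$ is false under every assignment. By Lemma 2, the only upset that satisfies $\gamma_\tau$ is the one containing all teams. Hence, by Lemma 1, $U\Vdash\varphi$ iff $U'\Vdash\varphi'$, where $U'=\{Y:\wp_\tau Y\in U\}$ is proper. Because of the patch, this holds iff $\beta_\Phi$ does, that is, iff $\Phi(U)$.

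*Universal case.* Let $\Phi\in\Pi^2_k$. Replace each atom $\mathcal U(T)$ by $\neg\,\mathcal U(\{\vec x:\neg T(\vec x)\})$, and negate the whole formula. This gives a positive $\Sigma^2_k$ specification $\Phi^d$ with $\Phi^d(U)\Leftrightarrow\neg\Phi(U^d)$. By the existential case, $\Phi^d$ matches some $\varphi$ of the form $(*)$. If $U$ is proper then so is $U^d$, and $U^{dd}=U$. Therefore
$$U\Vdash\neg\varphi\ \Leftrightarrow\ U^d\nVdash\varphi\ \Leftrightarrow\ \neg\Phi^d(U^d)\ \Leftrightarrow\ \Phi(U).$$
The De Morgan laws turn $\neg\varphi$ into a formula of $\mathsf C_k$ with the dual form. ∎

**Proof of Theorem 3** (uses Lemma 1 and Theorems 1 and 2). Item 3 is the case $k=0$ of Theorems 1 and 2. The left-to-right direction of Item 2 follows from Theorem 1 and Item 1 of Lemma 1.

For the converse, we make a monotone specification positive by the device that Kontinen and Väänänen (2009) use for teams. Let $\Phi$ define a monotone property, and let the second-order formula $\mathrm{prop}(\mathcal G)$ say that $\mathcal G$ is a proper upset. On proper upsets, $\Phi(\mathcal U)$ is equivalent to each of the positive specifications
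$$\exists\mathcal G.\,(\mathrm{prop}(\mathcal G)\wedge\mathcal G\subseteq\mathcal U\wedge\Phi(\mathcal G)),\qquad\forall\mathcal G.\,((\mathrm{prop}(\mathcal G)\wedge\mathcal U\subseteq\mathcal G)\to\Phi(\mathcal G)).$$
For $k\ge1$, the first can be put in $\Sigma^2_k$ when $\Phi\in\Sigma^2_k$, and the second in $\Pi^2_k$ when $\Phi\in\Pi^2_k$. Theorem 2 now supplies the required formula, which belongs to ADF.

Item 1 follows, since every formula of either logic is equivalent to one in some level. ∎

## Appendix C. Proofs of Section 4

We need two preliminary facts.

**Lemma 5 (Prenex Meta Formulae).** Let $\mu$ be a prenex Meta-ADIF formula with support $V$. The class of structures in which $\{A^V\}$ $\exists\forall$-satisfies $\mu$, under the empty function assignment, is SOL-definable.

**Proof.** We recall the semantics (BBDM, Definition 6). It carries a function assignment $\mathfrak F$ alongside the hyperteam and the flag. A meta quantifier chooses a uniform function, existentially or universally, and records it in $\mathfrak F$. It leaves the hyperteam and the flag unchanged. The ordinary operators neither read nor change $\mathfrak F$. Before an atom is evaluated, every assignment $s$ is replaced by the set $E(s)$ of its extensions $s'$ to $\mathrm{dom}(s)\cup\mathrm{dom}(\mathfrak F)$ that satisfy $s'(x)=\mathfrak F(x)(s')$ for each new variable $x$.

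An ordinary quantifier updates the hyperteam and the flag deterministically. So the meta quantifiers of $\mu$ can be moved to the front, keeping their order. The functions they choose are applied only to assignments on one fixed finite set of variables, and hence these quantifiers are second-order.

Fix the chosen functions. Each occurrence of an atom is reached with a flag determined by its position in $\mu$. With flag $\exists\forall$, it behaves as an ordinary atom that holds of $s$ iff all members of $E(s)$ satisfy it. With flag $\forall\exists$, it behaves as one that holds of $s$ iff some member does. Both relations are first-order definable from the chosen functions.

What remains is therefore a prenex ADIF formula over definable relations. Apply Theorem 1 with $k=0$. On the hyperteam $\{A^V\}$, each atom $\mathcal U(T)$ becomes $\forall\vec x.T(\vec x)$, and we obtain an SOL sentence. ∎

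**Lemma 6 (Separations).** The following classical facts hold.

1. For $k\ge1$, some subset of $\mathbb N$ is $\Sigma^2_k$-definable but not $\Pi^2_k$-definable in $(\mathbb N,+,\times)$.
2. $\mathrm{EXPH}\not\subseteq\mathrm{PH}$.

**Proof.** For Item 1, pairing allows us to write each $\Sigma^2_k$ formula as $\exists\mathcal F_1\forall\mathcal F_2\cdots Q\mathcal F_k.\,\Psi_e(n,\vec{\mathcal F})$. Here the $\mathcal F_i$ have type $(1)$, and $\Psi_e$ is the $e$-th matrix whose relation variables are unary. Given $\vec{\mathcal F}$, the satisfaction relation for these matrices is the unique third-order object obeying Tarski's clauses, and those clauses form a second-order condition. So the truth of $\Psi_e(n,\vec{\mathcal F})$ is both $\Sigma^2_1$ and $\Pi^2_1$, uniformly in $e$, and the extra quantifier can be absorbed into the last block. The set
$$\{n:\exists\mathcal F_1\forall\mathcal F_2\cdots Q\mathcal F_k.\,\Psi_n(n,\vec{\mathcal F})\}$$
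is thus $\Sigma^2_k$. By diagonalisation, its complement is not.

For Item 2, suppose that $\mathrm{EXPH}\subseteq\mathrm{PH}$. Then $\mathrm{EXP}\subseteq\mathrm{PH}$, and exponential padding gives $\text{2-EXP}\subseteq\mathrm{EXPH}$. Hence $\text{2-EXP}\subseteq\mathrm{PH}\subseteq\mathrm{EXP}$, contradicting the deterministic time hierarchy theorem. ∎

**Proof of Theorem 4** (uses Theorems 1 and 2, Corollary 2, and Lemmata 5 and 6). If a sentence is equivalent to a formula with support $V$, we can evaluate both on the proper hyperteam $\{A^V\}$. By Theorem 1, a sentence equivalent to a $\mathsf C_k$ formula therefore defines a $\Pi^2_k$ class of structures. By Lemma 5, a sentence equivalent to a prenex formula of either logic defines an SOL class. The same holds relative to finite structures.

Take a set $D$ as in Item 1 of Lemma 6, and regard $+$ and $\times$ as relations. With a new unary symbol $P$, there is a $\Sigma^2_k$ sentence that holds in $(\mathbb N,+,\times,\{n\})$ iff $n\in D$. Let $\varphi$ be its translation under Theorem 2. If $\varphi$ defined a $\Pi^2_k$ class, replacing $P(t)$ by $t=n$ would give a $\Pi^2_k$ definition of $D$. This proves Item 1. Item 2 is the case $k=1$, since $\mathrm{SOL}\subseteq\Pi^2_1$.

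For Item 3, take a language $L\in\mathrm{EXPH}\setminus\mathrm{PH}$. By Corollaries 1 and 2, some ADF sentence defines the corresponding class of finite word structures. A prenex equivalent on finite structures would make that class SOL-definable, and so place $L$ in PH. ∎

**Proof of Theorem 5** (uses Lemmata 1 and 3). Distinct graphs of functions $A\to A$ are incomparable under inclusion. So, if $\mathfrak X$ is a set of graphs, a graph belongs to $\langle\mathfrak X\rangle_{\exists\forall}$ iff it belongs to $\mathfrak X$.

For Item 1, two distinct sets of graphs are distinguished by $R(y,z)$ when $R$ is interpreted as a graph in their symmetric difference. There are $2^{2^{|A|}}$ non-empty sets of graphs, but only $2^{|A|}$ finite tuples of relations on $A$.

For Item 2, the largest proper upset over $V$ consists of all non-empty teams. It equals both $\langle\{\{s\}:s\in A^V\}\rangle_{\exists\forall}$ and $\langle\{A^V\}\rangle_{\forall\exists}$. These two hyperteams have cardinality at most $|A|$, and Lemma 1 applies.

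For Item 3, apply Lemma 3 to the positive second-order specification
$$\forall T\,\exists G.\ \big(G\text{ is the graph of a function}\ \wedge\ \mathcal U(G)\ \wedge\ \forall a.\ G\ne\{(y,z):T(a,y,z)\}\big),$$
where $T$ is ternary. It says that no $A$-indexed family of binary relations exhausts the graphs in $\mathcal U$. For a set of graphs $\mathfrak X$, this means $|\mathfrak X|>|A|$. ∎

**Proof of Theorem 6** (uses Corollaries 1 and 2 and Lemma 6). For Item 1, translate $\varphi$ into a TOL sentence, and let $r$ bound the arities of its relation variables and the entries of its types. Over $\mathfrak A^{[r]}$, its individual and relation variables become individual variables relativised to the appropriate summands. Its third-order variables become relation variables, and the application of a relation variable is expressed by membership. The result is an SOL sentence, and Corollary 1 with $k=0$ provides $\varphi^\sharp$. The statement about the game is Theorem 12 of BBDM, applied to $\varphi^\sharp$ and $\mathfrak A^{[r]}$.

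For Item 2, let $\varphi$ define the word structures of a language $L\in\mathrm{EXPH}\setminus\mathrm{PH}$. A transformation of the stated kind would reduce $L$ in polynomial time to the finite models of a prenex sentence. These form a class in PH, so $L$ would be in PH as well. ∎
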